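\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cset}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\stage}{\operatorname{stage}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\heavy}{\operatorname{Heavy}}
\title{Nearly Tight Tree Covers for Minor-Free Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree cover of a metric space is a collection of dominating trees in which every distance is approximated by at least one tree. For $n$-point metrics, the best distortion achievable with a fixed number $k$ of trees was recently shown to be $n^{\Theta(1/k^2)}$.

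We show that, up to a factor $\log k$ in the exponent, the number of points in this bound can be replaced by the order of an excluded clique minor. For every $k$ above an absolute constant, every weighted $K_h$-minor-free graph, of any size, has a cover by $k$ trees with distortion $h^{O(\log k/k^2)}\cdot O(\log^2 h)$. It also has a cover by $\tilde O(\sqrt{\log h})$ trees with distortion $\tilde O(\log h)$, and here both parameters are optimal up to powers of $\log\log h$.

The proof rests on a structure theorem: at every scale, a $K_h$-minor-free metric can be colored with an absolute constant number of colors so that each cluster consists of $h^{O(1)}$ sets whose diameter is $O((\log\log h)^2)$ times the scale.
\end{abstract}

\section{Introduction}

Let $(X,d)$ be a finite metric space. An edge-weighted tree $T$ on $X$ is \emph{dominating} if $\dist_T(x,y)\ge d(x,y)$ for all $x,y$. An \emph{$(\alpha,k)$-tree cover} consists of $k$ dominating trees such that each pair $x,y$ has $\dist_T(x,y)\le\alpha\cdot d(x,y)$ in one of them. We call $k$ the \emph{size} and $\alpha$ the \emph{distortion}. A tree cover reduces distance problems, such as routing and distance queries, to the same problems on trees, so one wants to know how few trees suffice for a given distortion.

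For general $n$-point metrics this question has recently been answered. Bartal, Fandina, and Neiman \cite{BFN22} obtained distortion $\tilde O(n^{1/k})$ and a lower bound of $\Omega(\log_k n)$. Chen, Tan, and Xu \cite{CTX26} used Tucker's lemma to prove the first polynomial lower bound, $\Omega_k(n^{1/2^{k-1}})$. Chen, Huang, Tan, and Xu \cite{CHTX26} proved $\Omega_k(n^{1/(k-1)^2})$ for $k\ge3$. Petruschka, Petruschka, and Tzalik \cite{PPT26} then achieved distortion $n^{O(1/k^2)}\log n$, so the exponent is $\Theta(1/k^2)$.

A second line of work gives bounds that do not depend on $n$. Call a metric \emph{$K_h$-minor-free} if it is the shortest-path metric of a connected $K_h$-minor-free graph with positive edge lengths. Such metrics have covers with distortion $1+\varepsilon$ and size depending only on $h$ and $\varepsilon$, if Steiner points are allowed \cite{CCL24}. Le, Pham, Than, and Tran \cite{LPTT26} showed that three trees give distortion depending only on $h$, and that two trees do not.

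Every $n$-point metric is $K_{n+1}$-minor-free, so the dependence on $h$ cannot be better than the dependence on $n$ for general metrics. It is natural to ask whether it is any worse.
\begin{quote}
\emph{Does the size-distortion trade-off for general metrics remain valid when the number of points is replaced by the order of an excluded clique minor?}
\end{quote}
For padded decompositions, the analogous question was answered positively by Conroy and Filtser \cite{CF25}. For tree covers, the method of \cite{PPT26} does not apply. It starts from a \emph{Ramsey} tree cover, in which every point has one tree that approximates all of its distances. With a fixed number of trees, Ramsey covers need distortion polynomial in $n$ already for planar metrics \cite{BFN22}.

\subsection{Our result}

We answer the question positively, up to a factor $\log k$ in the exponent. Throughout, $h\ge16$, $\log$ is the binary logarithm, and all constants hidden in $O(\cdot)$ are absolute.

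\begin{theorem}\label{thm: main}
There are absolute constants $k_0$ and $C$ such that, for all $k\ge k_0$, every $K_h$-minor-free metric has a tree cover of size $k$ and distortion $O\big(h^{C\log k/k^2}\cdot\log^2h\big)$.
\end{theorem}

By \cite{CHTX26}, the exponent cannot be smaller than $1/(k-1)^2$. When $k$ is allowed to grow with $h$, the same construction is nearly optimal in size and distortion simultaneously.

\begin{theorem}\label{thm: log}
Every $K_h$-minor-free metric has a tree cover of size $O\big(\sqrt{\log h}\,(\log\log h)^{3/2}\big)$ and distortion $O\big(\log h\,(\log\log h)^2\big)$.
\end{theorem}

Indeed, distortion polylogarithmic in $h$ requires $\Omega(\sqrt{\log h/\log\log h})$ trees (Appendix~\ref{apd: lower}). By the $\Omega(\log_k n)$ bound of \cite{BFN22}, size polylogarithmic in $h$ forces distortion $\Omega(\log h/\log\log h)$. Both theorems apply to graphs of treewidth $t$ with $h=O(t)$, and to graphs of Euler genus $g\geq 1$ with $h=O(\sqrt g)$.

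The main ingredient is a structure theorem. A set is \emph{$(M,D)$-small} if it is a union of at most $M$ sets of diameter at most $D$. A family of sets is \emph{$r$-separated} if distinct members are at distance greater than $r$.

\begin{theorem}\label{thm: structure}
There are an absolute constant $c$ and parameters $M=h^{O(1)}$ and $\rho=O((\log\log h)^2)$ with the following property. For every $K_h$-minor-free metric $X$ and every $r>0$, there are $c$ families of $(M,\rho r)$-small sets, each of them $r$-separated, that together cover $X$.
\end{theorem}

In other words, at any one scale and up to an additive error $\rho r$, the space is assembled from metrics on $h^{O(1)}$ points. Bounded Assouad--Nagata dimension, which is known for minor-free metrics \cite{Liu25}, bounds only the diameter of the sets in such a cover. Theorem~\ref{thm: structure} also controls their internal geometry, and this lets us apply $n$-point techniques inside each set.

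We do not know whether the factor $\log k$ in Theorem~\ref{thm: main} is needed. Because of it, the theorem does not recover the bound of \cite{PPT26} when $h=n+1$. The constants $k_0$ and $C$ are large, and we have not optimized them. As in \cite{BFN22,CTX26,PPT26}, the trees need not be subgraphs of the input graph.

\section{Technical Overview}

The proof has two independent parts. The first handles one scale and gives Theorem~\ref{thm: structure}. The second combines many scales in a small number of trees.

\subsection*{One scale: choosing a nearby bag}

Suppose first that the graph has treewidth $t$, and let the scale be $1$. We want to send each vertex to a nearby bag so that every set of diameter $1$ is sent to only $O(1)$ bags. The vertices sent to one bag are then covered by $t+1$ small balls.

Root the decomposition. As a ball around $x$ grows, the highest bag that it meets moves towards the root and traces a path. Nearby vertices trace nearly the same path, and every bag on the path is an acceptable choice. So the task is to choose a point of a path consistently, when the path is known only approximately.

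This resembles the interior point problem of differential privacy. We borrow the recursion used there \cite{BNS13,BNSV15}, which is related to deterministic coin tossing \cite{CV86}. To choose an integer from a subinterval of $\{1,\ldots,T\}$, one first chooses a power of two that should divide it. That is the same problem on a range of size about $\log T$, and each such step costs a factor of three in the number of different answers. The decomposition can be arbitrarily deep, so we first assign to its nodes heights from a range that depends only on $t$. These heights take the place of the powers of two. Their definition is related to the rounds used in \cite{FFI24,CF25}.

The argument needs only that the intersection of adjacent bags is covered by few small sets. We apply it twice. The first application, to the polynomial graph minor structure theorem of Gorsky, Seweryn, and Wiederrecht \cite{GSW25}, reduces the problem to almost-embeddable graphs. The second application is to a distance layer of such a graph. This order of reductions follows \cite{BBE24,Liu25}.

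\subsection*{Many scales: the role of random words}

Theorem~\ref{thm: structure} and random partitions give, for each scale and color, $2N$ clusterings with clusters about $h^{O(1/N)}$ times larger than the scale. Each small ball near that color is cut by at most half of the clusterings. Stacking them across scales gives $2N$ trees, and we want to use only about $\sqrt N$.

Arrange the $2N$ trees in $k$ rows of length $Q$. Each point chooses a \emph{word}, that is, one tree from each row. The $i$-th new tree is the disjoint union of the trees in row $i$, with each point placed in the tree that it chose. This way of combining trees is from \cite{PPT26}. Two points are served if their words share a tree that is good for them at their own scale. In a Ramsey cover, each point has a tree that is good at all scales. In our setting every tree may be bad for a point at some scale, so the words must be chosen differently.

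We fix a pool of random words. When $k/Q$ is a large multiple of $\log k$, the pairs of words that conflict at a given place and scale form a graph with a small vertex cover. A version of Buss's high-degree rule \cite{BG93} lets each point strike out a short list of words, so that the remaining words of nearby points never conflict. A pool of size polynomial in $k$ then survives $O(N)$ scales. This is the source of the factor $\log k$. Finally, $O(N)$ consecutive scales span a ratio polynomial in $h$, and beyond that ratio a constant number of coarse hierarchies let us start afresh.

\section{Preliminaries: Partitions, Tree Decompositions, and Excluded Minors}

Graphs are finite and have positive edge lengths. Distances between different components are infinite, as is the distance to the empty set. We write $[n]=\{1,\ldots,n\}$, $B(x,r)$ for the closed ball, and $\nu(j)$ for the exponent of the largest power of two dividing $j$. The $a$-neighborhood of an $(M,D)$-small set is $(M,D+2a)$-small.

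\begin{definition}[Multiplicity]
A map on a metric space has \emph{$r$-multiplicity at most $b$} if it takes at most $b$ values on every set of diameter at most $r$. We use the same term for the partition into its fibers.
\end{definition}

An \emph{ultrametric} is a metric with $u(x,y)\le\max\{u(x,w),u(w,y)\}$. It is dominating if $u\ge d$. A finite ultrametric is the metric on the leaves of a weighted tree, and Steiner points can be removed from a tree at the cost of a factor $8$ \cite{Gup01}. It therefore suffices to construct dominating ultrametrics. We use the following standard random partition (see \cite{Bar96} and \cite[Lemma 3.1]{MN07}).

\begin{theorem}\label{thm: padded}
Let $Z$ be a metric space with at most $M$ points, where $M\ge2$, and let $\Delta>0$. There is a random partition of $Z$ into sets of diameter at most $\Delta$ such that every ball of radius $a$ meets more than one part with probability $O(a\log M/\Delta)$.
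\end{theorem}

A \emph{tree decomposition} of $G$ is a tree $Y$ with a \emph{bag} $V_u\subseteq V(G)$ at each node $u$, such that every edge lies in a bag and the nodes whose bags contain a given vertex form a nonempty subtree. We root $Y$. The \emph{adhesion set} $\sigma(u)$ is the intersection of $V_u$ with the bag of its parent, and is empty at the root. We use two standard facts.
\begin{itemize}
\item The nodes whose bags meet a given connected subgraph form a subtree.
\item Every walk from a bag in the subtree of $u$ to a bag outside that subtree meets $\sigma(u)$.
\end{itemize}
The \emph{torso} at $u$ is obtained from $G[V_u]$ by turning the adhesion sets of $u$ and of its children into cliques.

\begin{definition}[Almost-Embeddable Graph]
A graph $H$ is \emph{$t$-almost-embeddable} if there is a set $A$ of at most $t$ \emph{apices} such that $H-A=H_0\cup H_1\cup\cdots\cup H_q$, where $q\le t$ and the following hold.
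\begin{itemize}
\item $H_0$ is embedded in a surface of Euler genus at most $t$.
\item The \emph{vortices} $H_1,\ldots,H_q$ are vertex-disjoint and have disjoint closed discs in the surface. The disc of $H_i$ meets $H_0$ exactly in $V(H_0)\cap V(H_i)=\{x_1,\ldots,x_n\}$, and these vertices lie on its boundary in this order.
\item $H_i$ has a path decomposition $(W_1,\ldots,W_n)$ with $x_j\in W_j$ and $|W_j|\le t$ for all $j$.
\end{itemize}
\end{definition}

\begin{theorem}[\cite{GSW25}]\label{thm: gsw}
There is $t=h^{O(1)}$ such that every $K_h$-minor-free graph has a tree decomposition whose torsos are $t$-almost-embeddable and whose adhesion sets have at most $t$ vertices.
\end{theorem}

This is the tree-decomposition form of \cite[Theorem 1.1]{GSW25}. The surfaces there are ones in which $K_h$ does not embed, so they have Euler genus $O(h^2)$. The bound on the adhesion sets follows after enlarging $t$, since cliques in a $t$-almost-embeddable graph have $O(t)$ vertices \cite[Lemma 21]{DMW17}.

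\begin{theorem}[\cite{Epp00,DMW17}]\label{thm: radius}
An unweighted graph of Euler genus $g$ and radius $a\ge1$ has treewidth $O((g+1)a)$.
\end{theorem}

\section{Proof of Theorem~\ref{thm: structure}}

\subsection{Selection from Nested Paths}

\begin{definition}[Chain]
Let $X$ be a metric space and $Y$ a tree. A \emph{chain of length $R$} in $Y$ assigns to each $x\in X$ nonempty paths $I_0(x)\subseteq\cdots\subseteq I_R(x)$ of $Y$, such that
\[
I_s(x)\subseteq I_{s+1}(y)\qquad\text{whenever } d(x,y)\le1 \text{ and } 0\le s<R.
\]
A \emph{selection} is a map $v\colon X\to V(Y)$ with $v(x)\in I_R(x)$ for all $x$.
\end{definition}

Regard $[T]$ as a path. Call a triple $(T,R,b)$ \emph{good} if, for every $X$, every chain of length $R$ in $[T]$ has a selection of $1$-multiplicity at most $b$. A good triple stays good when $R$ is increased.

\begin{lemma}\label{lem: recursion}
Let $(T,R,b)$ be good, let $I$ be a chain of length $2R+4$ in a tree $Y$, and let $\eta\colon V(Y)\to[T]$. Suppose that the following holds for every $x$.
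\begin{itemize}
\item[$(*)$] If the maximum of $\eta$ on $I_1(x)$ is attained at two nodes, then the maximum of $\eta$ on $I_3(x)$ is strictly larger.
\end{itemize}
Then $I$ has a selection of $1$-multiplicity at most $3b$.
\end{lemma}

\begin{proof}
For $0\le s\le2R$, let $L_s(x)$ be the maximum of $\eta$ on $I_{s+3}(x)$. Then $L_s(x)\le L_{s+1}(y)$ whenever $d(x,y)\le1$ and $s<2R$. Hence the intervals $[L_{R-s}(x),L_{R+s}(x)]$, for $0\le s\le R$, form a chain of length $R$ in $[T]$. So there is a map $\lambda$ of $1$-multiplicity at most $b$ with $L_0(x)\le\lambda(x)\le L_{2R}(x)$.

Call a node $u$ \emph{tall for $x$} if $\eta(u)\ge\lambda(x)$. Since $\lambda(x)\le L_{2R}(x)$, the path $I_{2R+3}(x)$ contains a tall node. Since $\lambda(x)\ge L_0(x)$, property $(*)$ shows that $I_1(x)$ contains at most one tall node. Fix a node $a(x)\in I_0(x)$, and let $v(x)$ be a tall node of $I_{2R+3}(x)$ nearest to $a(x)$.

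Let $S$ be a set of diameter at most $1$ on which $\lambda$ is constant, and fix $x_0\in S$. The same nodes are tall for all points of $S$. For each $x\in S$, we have $a(x)\in I_1(x_0)$, and $I_{2R+3}(x)$ is a subpath of $P=I_{2R+4}(x_0)$. Moreover, $v(x)$ is the only tall node on the path from $a(x)$ to $v(x)$. So $v(x)$ is either the tall node of $I_1(x_0)$, or the first tall node of $P$ on one of the two sides of $I_1(x_0)$. Thus $v$ takes at most three values on $S$.
\end{proof}

\begin{corollary}\label{cor: good}
For every $T\ge4$, the triple $(T,R,18)$ is good for some $R=O(\log\log T)$.
\end{corollary}

\begin{proof}
We first show that $(T,T,2)$ is good for every $T\geq 1$. Let $q_s(x)$ be the right endpoint of $I_s(x)$, and let $\bar q(x)$ be the average of $q_0(x),\ldots,q_T(x)$. If $d(x,y)\le1$, then $q_s(x)\le q_{s+1}(y)$ for $s<T$, and so $\bar q(x)\le\bar q(y)+T/(T+1)$. Therefore $\lfloor\bar q\rfloor$ is a selection of $1$-multiplicity at most $2$.

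Next, let $T'=1+\lfloor\log T\rfloor$. The function $\eta=1+\nu$ maps $[T]$ to $[T']$. It has a unique maximum on every interval, because between two integers with the same value of $\nu$ there is one with a larger value. By Lemma~\ref{lem: recursion}, if $(T',R,b)$ is good, then so is $(T,2R+4,3b)$. Applying this step twice proves the corollary.
\end{proof}

\subsection{Reduction to the Bags of a Tree Decomposition}

\begin{lemma}\label{lem: bags}
Let $t\ge16$ and $r>0$. Let $G$ be a weighted graph, not necessarily connected, with a tree decomposition $Y$ whose adhesion sets are $(t,r)$-small. Then there is a map $v\colon V(G)\to V(Y)$ of $r$-multiplicity at most $54$ such that $d(x,V_{v(x)})=O(r\log\log t)$ for all $x$.
\end{lemma}

We rescale so that $r=1$. To prepare the proof, we give each node of $Y$ a \emph{stage} and a \emph{stack}, working down from the root. The root has stage $1$, and its stack consists of the root alone. Let $v$ be a node whose parent has stack $(u_1,\ldots,u_p)$. For $i\in[p]$, an \emph{$i$-witness} for $v$ is a vertex $w\in\sigma(v)$ such that
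\[
d(w,\sigma(u_i))\le1\qquad\text{and, if } i\ge2,\qquad d(w,\sigma(u_{i-1}))>2.
\]
Let $\ell$ be the least $i\in[p]$ for which $v$ has no $i$-witness, or $\ell=p+1$ if there is no such $i$. We set $\stage(v)=\ell$ and give $v$ the stack $(u_1,\ldots,u_{\ell-1},v)$. Thus a stack lists ancestors from top to bottom, and its $i$-th entry has stage $i$.

\begin{claim}\label{clm: stage}
Every stage is at most $t+1$.
\end{claim}

\begin{proof}
Let $v$ have stage $\ell$, and let $w_i$ be an $i$-witness for each $i<\ell$. Take $i<j<\ell$. The node $u_{j-1}$ is an ancestor of $v$, and it is $u_i$ or a descendant of $u_i$. So a shortest path from $w_i$ to $\sigma(u_i)$ meets $\sigma(u_{j-1})$, and $d(w_i,\sigma(u_{j-1}))\le1$. Since $d(w_j,\sigma(u_{j-1}))>2$, we get $d(w_i,w_j)>1$. The set $\sigma(v)$ is $(t,1)$-small, so $\ell-1\le t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: bags}]
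For an integer $R$, put $S=2R+4$, $e=\lceil\log(2S+2)\rceil$, and $T=(t+1)(e+1)$. By Corollary~\ref{cor: good}, we can choose $R=O(\log\log t)$ so that $(T,R,18)$ is good.

Every ball induces a connected subgraph, so there is a unique highest node $\tp(x,a)$ whose bag meets $B(x,a)$. If one ball contains another, then its highest node is an ancestor of, or equal to, the highest node of the other. For $0\le s\le S$, let $I_s(x)$ be the path from $\tp(x,S-s)$ up to $\tp(x,S+s)$. If $d(x,y)\le1$ and $s<S$, then
\[
B(y,S-s-1)\subseteq B(x,S-s)\subseteq B(x,S+s)\subseteq B(y,S+s+1).
\]
So $I$ is a chain of length $S$. Every bag on $I_S(x)$ meets $B(x,2S)$. By Lemma~\ref{lem: recursion}, it remains to find $\eta\colon V(Y)\to[T]$ with property $(*)$.

Let $\ind(v)$ be the number of nodes of stage $\stage(v)$ on the path from the root to $v$, including $v$. Using Claim~\ref{clm: stage}, define $\eta\colon V(Y)\to[T]$ by
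\[
\eta(v)=(e+1)\big(t+1-\stage(v)\big)+\min\{e,\nu(\ind(v))\}+1.
\]
A node of smaller stage always has a larger value of $\eta$.

Suppose that the maximum of $\eta$ on $I_1(x)$ is attained twice. Let $\ell$ be the least stage on $I_1(x)$, and let $v_1,\ldots,v_p$ be the nodes of stage $\ell$ on $I_1(x)$, from bottom to top. Their indices are consecutive integers. As $\nu$ has a unique maximum on every interval, two of these indices must be divisible by $2^e$. Hence $p\ge2^e+1\ge2S+3$.

There is a walk $W$ of length at most $2S$ inside $B(x,S+1)$ that starts in the bag of $\tp(x,S-1)$, passes through $x$, and ends in the bag of $\tp(x,S+1)$. For $j<p$, the node $v_j$ is not the top end of $I_1(x)$, so $W$ meets $\sigma(v_j)$. Let $w_j$ be the first vertex of $W$ in $\sigma(v_j)$. The walk cannot reach $\sigma(v_{j+1})$ without meeting $\sigma(v_j)$, so $w_1,\ldots,w_{p-1}$ appear on $W$ in this order, possibly with ties. They determine at least $2S+1$ consecutive gaps. Therefore $d(w_j,w_{j+1})\le1$ for some $j\le p-2$.

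Let $(u_1,u_2,\ldots)$ be the stack of the parent of $v_j$. All nodes strictly between $v_j$ and $v_{j+1}$ have stage greater than $\ell$, so $u_\ell=v_{j+1}$. Thus $w_j\in\sigma(v_j)$ and $d(w_j,\sigma(u_\ell))\le1$. But $v_j$ has stage $\ell$, so $w_j$ is not an $\ell$-witness. It follows that $\ell\ge2$ and $d(w_j,\sigma(u_{\ell-1}))\le2$. So the bag of $u_{\ell-1}$ meets $B(x,S+3)$. Since $u_{\ell-1}$ is an ancestor of $v_j$, it lies on $I_3(x)$. Its stage is $\ell-1$, which proves $(*)$.
\end{proof}

\subsection{Construction of the Clusters}

We next show that distance layers of almost-embeddable graphs satisfy the hypothesis of Lemma~\ref{lem: bags}. This is a weighted version of the usual layering argument \cite{Epp00,DMW17}.

\begin{lemma}\label{lem: layer}
Let $H$ be a weighted $t$-almost-embeddable graph without apices. There is a $1$-Lipschitz function $\psi\colon V(H)\to[0,\infty)$ with the following property. For all $a<b$, the subgraph induced by $\{a\le\psi<b\}$ has a tree decomposition whose bags are $(O(t^2),2(b-a))$-small in the metric of that subgraph.
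\end{lemma}

\begin{proof}
A component of $H$ that meets no vortex lies in $H_0$. It can be treated on its own, with one of its vertices as a one-vertex vortex. So we may assume that every component meets the set $U$ of vortex vertices, and we put $\psi(x)=d(x,U)$. We may also assume $b>0$.

For each $x\notin U$, take the first edge of a shortest path from $x$ to $U$. These edges belong to $H_0$. They form a spanning forest $\Phi$ of $H$, and each tree of $\Phi$ contains exactly one vertex of $U$. Call the components of $\Phi[\psi<a]$ \emph{lower cells}, and the components of $\Phi[a\le\psi<b]$ \emph{layer cells}. A layer cell has diameter at most $2(b-a)$ in its own metric. Every lower cell contains a vertex of $U$. Every layer cell either contains a vertex of $U$ or is joined to a lower cell by an edge of $\Phi$.

Delete the vertices with $\psi\ge b$ and contract every cell. The result is a graph $H^*=H_0^*\cup H_1\cup\cdots\cup H_q$ with the same vortices, where $H_0^*$ is embedded in the same surface. Every vertex of $H_0^*$ lies on a disc or is adjacent to a vertex on a disc.

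Inside each disc, add to $H_0^*$ the path $x_1x_2\cdots x_n$ and a new hub adjacent to all the $x_j$. Join the first hub to the other hubs, using one new handle per edge. The resulting graph has Euler genus at most $3t$ and radius at most $3$. By Theorem~\ref{thm: radius}, it has a tree decomposition with bags of size $O(t)$.

In each bag, delete the hubs and replace every $x_j$ by $W_j$. For a vortex vertex $w$, the vertices $x_j$ with $w\in W_j$ form a path, so the bags containing $w$ form a subtree. Every vortex edge lies in some $W_j$. We thus have a tree decomposition of $H^*$ with bags of size $O(t^2)$. Discarding the lower cells and expanding the layer cells gives the required decomposition.
\end{proof}

\begin{lemma}\label{lem: torso}
Let $t\ge16$ and $r>0$. Every weighted $t$-almost-embeddable graph $H$ has a partition of $r$-multiplicity at most $109$ into $(O(t^2),O(r\log\log t))$-small sets.
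\end{lemma}

\begin{proof}
One part is the set $P_0$ of vertices within distance $r$ of the apex set $A$. It is $(t,2r)$-small. Let $\psi$ be given by Lemma~\ref{lem: layer} for $H-A$, and let $H^{(j)}$ be the subgraph of $H-A$ induced by $\{(j-1)r\le\psi<(j+2)r\}$. It has a tree decomposition with $(O(t^2),6r)$-small bags. Lemma~\ref{lem: bags}, at scale $6r$, gives a map $v_j$ on $H^{(j)}$.

Label each $x\notin P_0$ by $(j,v_j(x))$, where $j=\lfloor\psi(x)/r\rfloor$, and let the label classes be the remaining parts. Each class lies within distance $O(r\log\log t)$ of one bag, so it is small as claimed.

Let $S$ be a set of diameter at most $r$ that avoids $P_0$. Shortest paths between points of $S$ avoid $A$, so $j$ takes at most two values on $S$. A shortest path between two points of $S$ with the same $j$ stays inside $H^{(j)}$. So $S$ has at most $2\cdot54$ labels.
\end{proof}

\begin{lemma}\label{lem: partition}
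Let $c=54\cdot109$. For every $r>0$, every $K_h$-minor-free metric has a partition of $r$-multiplicity at most $c$ into $(h^{O(1)},O(r(\log\log h)^2))$-small sets.
\end{lemma}

\begin{proof}
Let $G$ be the underlying graph, and take the decomposition of Theorem~\ref{thm: gsw} with $t\geq 16$. By Lemma~\ref{lem: bags}, there are a map $v$ of $r$-multiplicity at most $54$ and vertices $\pi(x)\in V_{v(x)}$ with $d(x,\pi(x))\le\rho_0r$, where $\rho_0=O(\log\log h)$.

Give every torso edge $xy$ the length $d(x,y)$. Consecutive visits of a path of $G$ to a bag are adjacent in its torso, so the metric of each torso is the restriction of $d$. Partition each torso by Lemma~\ref{lem: torso} at scale $r'=(2\rho_0+1)r$. Label $x$ by the node $v(x)$ together with the part of that torso containing $\pi(x)$.

A set of diameter at most $r$ is sent by $v$ to at most $54$ nodes, and its image under $\pi$ has diameter at most $r'$. So it has at most $c$ labels. Each label class lies within distance $\rho_0r$ of an $(O(t^2),O(r'\log\log t))$-small set.
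\end{proof}

The last step is the standard passage from multiplicity to colors (compare \cite{LS05}).

\begin{proof}[Proof of Theorem~\ref{thm: structure}]
Apply Lemma~\ref{lem: partition} at scale $2cr$. For $0\le j\le c$, let $\mathcal N_j(x)$ be the set of parts that meet $B(x,jr)$. These $c+1$ sets are nested and have sizes in $[c]$, so there is $j(x)<c$ with $\mathcal N_{j(x)}(x)=\mathcal N_{j(x)+1}(x)$. Denote this set by $\mathcal N(x)$. For $\gamma\in[c]$, the $\gamma$-th family consists of the fibers of $\mathcal N$ on which $|\mathcal N|=\gamma$. Each fiber lies within distance $cr$ of one part, so it is $(M,\rho r)$-small for suitable $M$ and $\rho$.

Suppose that $d(x,y)\le r$ and $|\mathcal N(x)|=|\mathcal N(y)|$, where $j(x)\le j(y)$. Then $\mathcal N(x)\subseteq\mathcal N_{j(y)+1}(y)=\mathcal N(y)$, so $\mathcal N(x)=\mathcal N(y)$. Hence each family is $r$-separated.
\end{proof}

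\section{Proofs of Theorems~\ref{thm: main} and~\ref{thm: log}}

Fix a $K_h$-minor-free metric $(X,d)$, and let $c$, $M\ge2$, and $\rho\ge1$ be as in Theorem~\ref{thm: structure}. We use no other property of $X$.

\subsection{Construction of the Hierarchies}

\begin{lemma}\label{lem: families}
There is an absolute constant $C_1\ge1$ with the following property. Let $N\ge1$ be an integer, let $\beta_N=C_1\rho M^{1/N}\log M$, and let $r>0$. There are sets $X_1,\ldots,X_c\subseteq X$ such that every pair at distance at most $r$ lies in one of them. For each $\gamma\in[c]$, there are $2N$ families $\cset_1,\ldots,\cset_{2N}$ such that
\begin{itemize}
\item each $\cset_e$ is $r$-separated, and its members have diameter at most $\beta_Nr$; and
\item for each $x\in X_\gamma$, all but at most $N$ of these families cover $B(x,2r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm: structure} at scale $7r$, and let $X_\gamma$ be the set of points within distance $r$ of a member of the $\gamma$-th family. For a member $P$ of this family, let $P^+$ be its $3r$-neighborhood. The sets $P^+$ are $r$-separated, so we can work in each of them separately. Put $D=(7\rho+6)r$. Since $P^+$ is $(M,D)$-small, there is a set $Z$ of at most $M$ points such that every point of $P^+$ is within distance $D$ of $Z$.

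By Theorem~\ref{thm: padded}, for some $\Delta=O(DM^{1/N}\log M)$ there is a random partition of $Z$ into sets of diameter at most $\Delta$ that cuts each ball $Z\cap B(z,3D)$, $z\in Z$, with probability at most $M^{-1/N}/8$. Take $2N$ independent copies. A given ball is cut by at least $N$ of them with probability at most $4^N\cdot8^{-N}/M<1/M$. So we can fix $2N$ partitions such that each of these balls is cut by fewer than $N$ of them.

For the $e$-th partition, \emph{keep} a point $w\in P^+$ if $Z\cap B(w,D+r)$ lies in one part. Group the kept points according to that part, and put the groups in $\cset_e$. Each group has diameter at most $\Delta+2D$, which is at most $\beta_Nr$ for a suitable $C_1$. If two kept points are within distance $r$, then their balls of radius $D+r$ share a point of $Z$, so they are in the same group. Thus $\cset_e$ is $r$-separated.

Finally, let $d(x,P)\le r$, and choose $z\in Z$ with $d(x,z)\le D$. Every $w\in B(x,2r)$ lies in $P^+$ and satisfies $B(w,D+r)\subseteq B(z,3D)$. So all of $B(x,2r)$ is kept whenever $Z\cap B(z,3D)$ is not cut.
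\end{proof}

Put $\Lambda=\beta_1=C_1\rho M\log M$. Theorem~\ref{thm: structure} stays true when $M$ is increased, so we may assume that
\begin{equation}\label{eq: M}
8\Lambda\le M^2,
\end{equation}
still with $M=h^{O(1)}$. Separated families at different scales are stacked in the usual way \cite{LS05}.

\begin{lemma}\label{lem: stack}
Let $\beta\ge1$, and let $r_1,r_2,\ldots$ be positive numbers with $r_{j+1}\ge4\beta r_j$. For each $j$, let $\cset_j$ be an $r_j$-separated family of sets of diameter at most $\beta r_j$. Let $\Pi_j$ be the finest partition of $X$ in which every member of $\cset_1,\ldots,\cset_j$ lies within one class. Then the classes of $\Pi_j$ have diameter at most $2\beta r_j$.
\end{lemma}

\begin{proof}
Let $\Pi_0$ consist of singletons. By induction, each class of $\Pi_{j-1}$ has diameter at most $r_j/2$, so it meets at most one member of $\cset_j$. Thus a class of $\Pi_j$ is either a class of $\Pi_{j-1}$, or the union of the classes of $\Pi_{j-1}$ that meet one member of $\cset_j$. Its diameter is at most $\beta r_j+r_j$.
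\end{proof}

\subsection{Labeling the Points by Words}

Let $k\ge1000$ be an integer, and set
\[
Q=2\Big\lfloor\frac{k}{100\ln k}\Big\rfloor,\qquad N=\frac{kQ}{2}=\Theta\Big(\frac{k^2}{\log k}\Big),\qquad m=2N+1.
\]
Note that $2\le Q\le k$. Let $E=[k]\times[Q]$, so that $|E|=2N$. A \emph{word} is a subset of $E$ with exactly one element $(i,q)$ for each $i\in[k]$. In the next lemma, $J_j(w)$ should be read as the set of trees that are bad for $w$ at the $j$-th scale.

\begin{lemma}\label{lem: words}
For each $j\in[m]$, let $r_j>0$ and $X^j\subseteq X$, and let a set $J_j(w)\subseteq E$ be given for every $w\in X$. Suppose that
\[
\Big|\bigcup_{w\in B(x,2r_j)}J_j(w)\Big|\le N\qquad\text{for all } j\in[m] \text{ and } x\in X^j.
\]
Then there are words $z(x)$, $x\in X$, such that $z(x)\cap z(y)\not\subseteq J_j(x)\cup J_j(y)$ whenever $j\in[m]$, $x,y\in X^j$, and $d(x,y)\le r_j$.
\end{lemma}

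Put $\tau=2kQ$ and $W=9m(kQ)^2$. Given words $z_1,\ldots,z_W$ and a set $J\subseteq E$, let $\Gamma_J$ be the graph on $[W]$ in which $a$ and $b$ are adjacent if $z_a\cap z_b\subseteq J$. Loops are allowed, and a vertex with a loop counts as its own neighbor. The graph $\Gamma_J$ grows with $J$. We first choose the pool of words.

\begin{claim}\label{clm: pool}
There are words $z_1,\ldots,z_W$ such that $\Gamma_J$ has a vertex cover of size at most $\tau$ whenever $|J|\le N$.
\end{claim}

\begin{proof}
Choose the words independently and uniformly at random. Fix $J$ with $|J|\le N$, and let $n_i$ be the number of elements of $\{i\}\times[Q]$ outside $J$. Then $\sum_in_i\ge kQ/2$. Two distinct vertices are adjacent with probability
\[
\prod_{i=1}^k\Big(1-\frac{n_i}{Q^2}\Big)\le\exp\Big(-\frac{k}{2Q}\Big)\le k^{-25}.
\]
A loop is present with probability $\prod_i(1-n_i/Q)$, which is no larger. Vertex-disjoint edges appear independently, and $W\le18k^6$. So $\Gamma_J$ has $kQ$ vertex-disjoint edges with probability at most $(W^2k^{-25})^{kQ}<2^{-kQ}$.

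There are at most $2^{kQ}$ sets $J$. Hence, for some choice of the words, every such $\Gamma_J$ has fewer than $kQ$ vertex-disjoint edges. The ends of a maximal set of vertex-disjoint edges form a vertex cover.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: words}]
Take the words of Claim~\ref{clm: pool}. Let $\heavy(J)$ be the set of vertices with more than $\tau$ neighbors in $\Gamma_J$. This set grows with $J$. It is contained in every vertex cover of size at most $\tau$, so $|\heavy(J)|\le\tau$ when $|J|\le N$.

Fix $j$. For $x\in X^j$, let $J'(x)$ and $J''(x)$ be the unions of the sets $J_j(w)$ over $w\in B(x,r_j)$ and over $w\in B(x,2r_j)$, respectively. Define the set of indices \emph{forbidden} to $x$ at level $j$ by
\[
F_j(x)=\heavy(J''(x))\;\cup\;\big\{a: a\text{ has a neighbor in }\Gamma_{J'(x)}\text{ outside }\heavy(J'(x))\big\}.
\]
Consider an element of $F_j(x)$ outside $\heavy(J''(x))$. It is an end of an edge of $\Gamma_{J'(x)}$ that has no end in $\heavy(J'(x))$. Fix a vertex cover of $\Gamma_{J'(x)}$ of size at most $\tau$. Every such edge has an end in the cover, and that end has at most $\tau$ neighbors. Hence
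\[
|F_j(x)|\le\tau+\tau(\tau+1)\le8(kQ)^2.
\]
Since $W>8m(kQ)^2$, each $x\in X$ can choose an index $a(x)$ that is not forbidden to it at any level. Put $z(x)=z_{a(x)}$.

Suppose that $x,y\in X^j$, that $d(x,y)\le r_j$, and that $z(x)\cap z(y)\subseteq J_j(x)\cup J_j(y)$. Then $a(x)$ and $a(y)$ are adjacent in $\Gamma_{J'(x)}$. Since $a(x)\notin F_j(x)$, we must have $a(y)\in\heavy(J'(x))$. But $J'(x)\subseteq J''(y)$, so $a(y)\in F_j(y)$, a contradiction.
\end{proof}

We can now handle all distances in a range of ratio $M^2$. Let $s\ge1$ be an integer, and put $\beta=\beta_N$, $\theta=(4\beta)^{1/s}$, and $\alpha=2\beta\theta$.

\begin{lemma}\label{lem: window}
For every $a>0$, there are $cks$ dominating ultrametrics on $X$, allowed to take the value $\infty$, such that every pair with $d(x,y)\le M^2a$ is at distance at most $\alpha\max\{d(x,y),a\}$ in one of them.
\end{lemma}

\begin{proof}
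We construct $k$ ultrametrics for each color $\gamma\in[c]$ and each offset $b\in\{0,\ldots,s-1\}$. For $j\in[m]$, put $r_j=a\theta^b(4\beta)^{j-1}$. Apply Lemma~\ref{lem: families} at scale $r_j$. Let $X^j$ be its set $X_\gamma$, and index the corresponding $2N$ families as $\cset_{j,e}$, $e\in E$.

For each $e\in E$, apply Lemma~\ref{lem: stack} to $\cset_{1,e},\ldots,\cset_{m,e}$. For $x\ne y$, let $u_e(x,y)=2\beta r_j$, where $j$ is the least index such that $x,y$ lie in one class of $\Pi_j$. Let $u_e(x,y)=\infty$ if there is no such index. Then $u_e$ is a dominating ultrametric.

Let $J_j(w)$ be the set of $e\in E$ such that $\cset_{j,e}$ does not cover $w$. By Lemma~\ref{lem: families}, the hypothesis of Lemma~\ref{lem: words} holds, and we obtain words $z(x)$. For $i\in[k]$, define
\[
u_i(x,y)=\begin{cases}u_{(i,q)}(x,y),&\text{if }(i,q)\in z(x)\cap z(y)\text{ for some }q;\\ \infty,&\text{otherwise.}\end{cases}
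\]
This is again a dominating ultrametric.

Over all offsets, the scales used are $a,a\theta,\ldots,a\theta^{ms-1}$. The largest is at least $a(4\beta)^{2N}\ge M^2a$. Given $x,y$ with $d(x,y)\le M^2a$, we can therefore choose $b$ and $j$ with $d(x,y)\le r_j\le\theta\max\{d(x,y),a\}$. We then choose $\gamma$ so that $x,y\in X^j$. By Lemma~\ref{lem: words}, there is $e=(i,q)\in z(x)\cap z(y)$ such that $\cset_{j,e}$ covers both $x$ and $y$. This family is $r_j$-separated, so $x$ and $y$ lie in the same member. Hence $u_i(x,y)\le2\beta r_j\le\alpha\max\{d(x,y),a\}$.
\end{proof}

\subsection{Reduction to a Bounded Range of Distances}

\begin{proposition}\label{prop: general}
For all integers $k\ge1000$ and $s\ge1$, the metric $X$ has a tree cover of size $4c^2ks$ and distortion $O(\beta^{1+1/s})$, where
\[
\beta=h^{O(\log k/k^2)}\cdot O\big(\log h\,(\log\log h)^2\big).
\]
\end{proposition}

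\begin{proof}
The bound on $\beta=\beta_N$ follows from the values of $\rho$, $M$, and $N$. Let $R_j=R_0(4\Lambda)^j$ for $j\ge0$, where $R_2$ is smaller than every positive distance in $X$. Apply Lemma~\ref{lem: families} at each scale $R_j$, with $1$ in place of $N$. At each scale this gives $2c$ families, which are $R_j$-separated and have members of diameter at most $\Lambda R_j$. Every pair at distance at most $R_j$ lies in one member of one of them.

Number these families $1,\ldots,2c$ at each scale, and fix a number. Lemma~\ref{lem: stack} turns the families with this number into nested partitions $\Pi_j$, $j\geq 0$, whose classes have diameter at most $D_j=2\Lambda R_j=R_{j+1}/2$. The partitions $\Pi_0$ and $\Pi_1$ consist of singletons. Once $R_j$ is at least the diameter of $X$, we replace $\Pi_j$ by $\{X\}$. Choose a representative of each class of each partition.

Fix also a parity. The \emph{level} of a pair $x\ne y$ is the least $j$ of this parity such that $x,y$ lie in one class of $\Pi_j$. It is at least $2$. Let $u^j_1,\ldots,u^j_{cks}$ be the ultrametrics of Lemma~\ref{lem: window} for $a=R_{j-1}$. For a pair $x,y$ of level $j$, let $\hat x,\hat y$ be the representatives of their classes in $\Pi_{j-2}$, and define
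\[
U_i(x,y)=\min\big\{D_j,\;u_i^j(\hat x,\hat y)+R_{j-1}\big\},\qquad i\in[cks].
\]
We have $d(x,y)\le D_j$ and $|d(x,y)-d(\hat x,\hat y)|\le2D_{j-2}=R_{j-1}$, so $U_i\ge d$.

To see that $U_i$ is an ultrametric, note that its values at level $j$ lie in $[R_{j-1},D_j]$, and that $D_{j-2}<R_{j-1}$. Take three points, and let $j$ be the largest level of their pairs. If all three pairs have level $j$, the ultrametric inequality follows from the one for $u_i^j$. Otherwise two of the points have the same representative in $\Pi_{j-2}$. They are then equally far from the third point, and closer to each other than to it.

Over all numbers and both parities, we have defined $2c\cdot2\cdot cks$ ultrametrics. Given $x\ne y$, choose $j$ with $R_{j-1}<d(x,y)\le R_j$. Take the parity of $j$, and the number of a family at scale $R_j$ that has $x,y$ in one member. Since $d(x,y)>D_{j-2}$, the pair has level exactly $j$. By \eqref{eq: M},
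\[
d(\hat x,\hat y)\le2d(x,y)\le8\Lambda R_{j-1}\le M^2R_{j-1}.
\]
So Lemma~\ref{lem: window} gives an $i$ with
\[
U_i(x,y)\le\alpha\max\{d(\hat x,\hat y),R_{j-1}\}+R_{j-1}\le(2\alpha+1)\,d(x,y).
\]
As $\alpha=O(\beta^{1+1/s})$, converting the ultrametrics to trees completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $k_0=8000c^2$. Apply Proposition~\ref{prop: general} with $s=2$ and with $\lfloor k/(8c^2)\rfloor$ in place of $k$. It remains to note that $(\log h\,(\log\log h)^2)^{3/2}=O(\log^2h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: log}]
Apply Proposition~\ref{prop: general} with $k=1000\lceil\sqrt{\log h\cdot\log\log h}\,\rceil$ and $s=\lceil\log\log h\rceil$. Then $h^{O(\log k/k^2)}=O(1)$, so $\beta=O(\log h\,(\log\log h)^2)$ and $\beta^{1/s}=O(1)$.
\end{proof}

\appendix

\section{A Lower Bound for a Growing Number of Trees}\label{apd: lower}

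The lower bounds of \cite{CTX26,CHTX26} are stated for fixed $k$. To compare them with Theorem~\ref{thm: log}, we need an explicit dependence on $k$. The proof below is the cyclic-symmetry argument of \cite{CHTX26}, which extends the antipodal argument of \cite{CTX26}, carried out on a net of the sphere.

\begin{proposition}
For every integer $k\ge1$ and every $\alpha\ge1$, some metric on at most $(24k\alpha)^{4k^2}$ points has no $(\alpha,k)$-tree cover.
\end{proposition}

\begin{proof}
Choose a prime $p$ with $k<p\le2k$, a primitive $p$-th root of unity $\omega$, and $\varepsilon=1/(4p\alpha)$. Let $S$ be the unit sphere of $\mathbb C^{kp}$. Take an $\varepsilon$-net of $S$ with at most $(3/\varepsilon)^{2kp}$ points, and let $Z$ be its closure under multiplication by $\omega$. Let $X$ be the set of orbits $[z]$, $z\in Z$, with $d([z],[z'])=\min_b\|z-\omega^bz'\|$. Then $|X|\le(24k\alpha)^{4k^2}$.

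Let $T_1,\ldots,T_k$ be dominating trees on $X$. Working down from a root of $T_i$, choose a point $f_i(x)$ in each orbit $x$ so that $\|f_i(x)-f_i(y)\|=d(x,y)$ for every edge $xy$ of $T_i$. Define $a_i(z)\in\mathbb Z_p$ by $z=\omega^{a_i(z)}f_i([z])$. If $b=a_i(z)-a_i(z')\ne0$, then
\begin{equation}\label{eq: far}
\dist_{T_i}([z],[z'])\ge\|f_i([z])-f_i([z'])\|=\|z-\omega^bz'\|\ge\frac4p-\|z-z'\|.
\end{equation}

For $w\in S$, let $\mu_w$ be the probability distribution on $Z$ proportional to $\max\{0,2\varepsilon-\|w-z\|\}$. Define a continuous map $F\colon S\to\mathbb C^{k(p-1)}$ by
\[
F_{i,b}(w)=\mathbb E_{z\sim\mu_w}\,\omega^{b\,a_i(z)},\qquad i\in[k],\ b\in[p-1].
\]
Then $F_{i,b}(\omega w)=\omega^bF_{i,b}(w)$. Dold's theorem \cite{Dol83} says that there is no continuous equivariant map from a sphere with a free $\mathbb Z_p$-action to a sphere of smaller dimension with a free $\mathbb Z_p$-action. If $F$ had no zero, then $F/\|F\|$ would be such a map. So $F(w)=0$ for some $w$, which means that every $a_i$ is uniform under $\mu_w$.

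Two independent samples from $\mu_w$ agree in some $a_i$ with probability at most $k/p<1$. Hence there are $z,z'$ with $\|z-z'\|\le4\varepsilon=1/(p\alpha)$ that differ in every $a_i$. By \eqref{eq: far}, their orbits are at distance at least $3/p>\alpha\,d([z],[z'])$ in every tree.
\end{proof}

Consequently, if every $K_h$-minor-free metric has an $(\alpha,k)$-tree cover, then $h\le(24k\alpha)^{4k^2}$. For $\alpha$ polylogarithmic in $h$, this gives $k=\Omega(\sqrt{\log h/\log\log h})$.

\begin{thebibliography}{BNSV15}

\bibitem[Bar96]{Bar96}
Y.~Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. In \emph{FOCS}, 1996.

\bibitem[BBE+24]{BBE24}
M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H.~Liu, F.~Pirot, and A.~Scott. Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces. \emph{J. Eur. Math. Soc.}, 26, 2024.

\bibitem[BFN22]{BFN22}
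Y.~Bartal, O.~N.~Fandina, and O.~Neiman. Covering metric spaces by few trees. \emph{J. Comput. Syst. Sci.}, 130:26--42, 2022.

\bibitem[BG93]{BG93}
J.~F.~Buss and J.~Goldsmith. Nondeterminism within P. \emph{SIAM J. Comput.}, 22(3), 1993.

\bibitem[BNS13]{BNS13}
A.~Beimel, K.~Nissim, and U.~Stemmer. Private learning and sanitization: pure vs.\ approximate differential privacy. In \emph{APPROX-RANDOM}, 2013.

\bibitem[BNSV15]{BNSV15}
M.~Bun, K.~Nissim, U.~Stemmer, and S.~Vadhan. Differentially private release and learning of threshold functions. In \emph{FOCS}, 2015.

\bibitem[CCL+24]{CCL24}
H.-C.~Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than. Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more. In \emph{SODA}, 2024.

\bibitem[CF25]{CF25}
J.~Conroy and A.~Filtser. How to protect yourself from threatening skeletons: optimal padded decompositions for minor-free graphs. In \emph{STOC}, 2025.

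\bibitem[CHTX26]{CHTX26}
Y.~Chen, S.~Huang, Z.~Tan, and H.~Xu. Improved lower bounds on tree covers. arXiv:2607.27264, 2026.

\bibitem[CTX26]{CTX26}
Y.~Chen, Z.~Tan, and H.~Xu. Lower bounds on tree covers. In \emph{ITCS}, 2026. arXiv:2508.10376.

\bibitem[CV86]{CV86}
R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Information and Control}, 70(1), 1986.

\bibitem[DMW17]{DMW17}
V.~Dujmovi\'c, P.~Morin, and D.~R.~Wood. Layered separators in minor-closed graph classes with applications. \emph{J. Combin. Theory Ser. B}, 127, 2017.

\bibitem[Dol83]{Dol83}
A.~Dold. Simple proofs of some Borsuk--Ulam results. \emph{Contemp. Math.}, 19, 1983.

\bibitem[Epp00]{Epp00}
D.~Eppstein. Diameter and treewidth in minor-closed graph families. \emph{Algorithmica}, 27, 2000.

\bibitem[FFI+24]{FFI24}
A.~Filtser, T.~Friedrich, D.~Issac, N.~Kumar, H.~Le, N.~Mallek, and Z.~Zeif. Optimal padded decomposition for bounded treewidth graphs. arXiv preprint, 2024.

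\bibitem[GSW25]{GSW25}
M.~Gorsky, M.~T.~Seweryn, and S.~Wiederrecht. Polynomial bounds for the graph minor structure theorem. arXiv:2504.02532, 2025.

\bibitem[Gup01]{Gup01}
A.~Gupta. Steiner points in tree metrics don't (really) help. In \emph{SODA}, 2001.

\bibitem[Liu25]{Liu25}
C.-H.~Liu. Assouad--Nagata dimension of minor-closed metrics. \emph{Proc. London Math. Soc.}, 2025.

\bibitem[LPTT26]{LPTT26}
H.~Le, H.~Pham, C.~Than, and T.~Tran. Covering planar and minor-free graphs: three trees are both necessary and sufficient for a constant stretch. arXiv:2608.13508, 2026.

\bibitem[LS05]{LS05}
U.~Lang and T.~Schlichenmaier. Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions. \emph{Int. Math. Res. Not.}, 2005.

\bibitem[MN07]{MN07}
M.~Mendel and A.~Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.}, 9(2), 2007.

\bibitem[PPT26]{PPT26}
A.~Petruschka, N.~Petruschka, and E.~Tzalik. Almost tight bounds for tree covers. arXiv:2611.36129, 2026.

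\end{thebibliography}
\end{document}
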